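\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\val}{\operatorname{val}}

\title{Order in the Courts:\\ Sorting in Rounds with Adversarial Comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent An adversarial comparator answers correctly when two values differ by more than one, and arbitrarily otherwise. An ordering has \emph{error} $k$ if no element is placed ahead of one whose value is larger by more than $k$. Ajtai, Feldman, Hassidim and Nelson [TALG'16] showed that deterministic sorting with error $k$ takes $\Theta(n^{1+1/2^{k-1}})$ comparisons for fixed $k$. Sorting in $d$ parallel rounds takes $\Omega(n^{1+1/d})$ comparisons even with a perfect comparator.

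Trevisan [SODA'24] asked how many comparisons are needed under both constraints, and gave a deterministic algorithm with $n^{1+O(1/d)}$ comparisons and error $2d$. This left an exponential gap in the dependence on the error.

We close the gap: the deterministic complexity of sorting with error $k$ in $d$ rounds is $n^{1+\Theta(1/d+2^{-k})}$. Moreover, error $2\log_2 d+O_\eta(1)$ suffices for the exponent $1+(1+\eta)/d$, for every $\eta>0$ and all large $d$.

Our algorithms adapt the templates and courts with which Ismaili Alaoui, Lachish and Mande [arXiv'26] find approximate kings in tournaments.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{s:intro}
Suppose that $n$ elements have unknown real values, and that a judge can tell which of two elements is larger only when their values differ by more than one. On a closer pair, the verdict may be anything. Ajtai, Feldman, Hassidim and Nelson~\cite{AFHN} introduced this model of an \emph{adversarial comparator}, motivated by experiments on human perception and by sporting tournaments. It has since been applied to density estimation~\cite{AFJOS} and private hypothesis selection~\cite{GKKNWZ}. Exact sorting is impossible here, so one asks for an ordering with \emph{error} $k$: every element must have value at least that of any later element, minus $k$. A round robin achieves error $2$, and no deterministic algorithm does better~\cite{AFHN}.

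When each verdict takes time, one would like to request many at once. In the model of Valiant~\cite{Val}, an algorithm works in \emph{rounds}, and chooses the pairs of each round using only the answers from earlier rounds. Trevisan~\cite{Tre} combined the two models and asked:

\begin{center}
\textit{How many adversarial comparisons does it take to sort in $d$ rounds?}
\end{center}

\noindent For integers $d\ge1$ and $k\ge2$, let $\gamma(d,k)$ be the infimum of all $x$ such that some deterministic algorithm sorts with error $k$ in $d$ rounds using $O(n^{1+x})$ comparisons in total. Two lower bounds are known. Deterministic sorting with error $k$ requires $\Omega(n^{1+1/2^{k-1}})$ comparisons, however many rounds are used~\cite{AFHN}. Exact sorting in $d$ rounds requires $\Omega(n^{1+1/d})$ comparisons~\cite{HH}, and this applies to us by spacing the values more than $k$ apart. Hence
\begin{equation}\label{eq:lower}
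\gamma(d,k)\ge\max\{1/d,\ 2^{1-k}\}.
\end{equation}
The algorithm of~\cite{AFHN} meets the second term, but its number of rounds grows with $n$. Trevisan's algorithm uses $n^{1+O(1/d)}$ comparisons and has error $2d$, which gives $\gamma(d,k)=O(1/d+1/k)$.

\subsection{Rounds, error and our results}
The known bounds leave open whether an algorithm with few rounds must accumulate error in each of them. In other words:

\begin{center}
\textit{Can one algorithm meet both lower bounds at once?}
\end{center}

\noindent We show that it can, up to an absolute constant factor in $\gamma$.

\begin{theorem}[Main]\label{thm:main}
For all integers $d\ge1$ and $k\ge2$, we have $\gamma(d,k)=\Theta(1/d+2^{-k})$, with absolute implied constants.
\end{theorem}

\noindent Thus $n^{1+O(1/d)}$ comparisons in $d$ rounds give error $\log_2d+O(1)$ rather than $2d$, and this error is optimal up to the additive constant. If we allow twice this error, we also obtain the correct leading constant.

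\begin{theorem}\label{thm:sharp}
For every $\eta>0$ there is $c_\eta$ such that, whenever $d\ge c_\eta$ and $k\ge2\log_2d+c_\eta$,
\[
1/d\le\gamma(d,k)\le(1+\eta)/d.
\]
\end{theorem}

\noindent In this range, an adversarial comparator is asymptotically as useful as a perfect one.

\subsection{Overview of our approach}
We build on the method of Ismaili Alaoui, Lachish and Mande~\cite{ILM}. They first query a fixed sparse \emph{template graph}, and then query all pairs among some small sets called \emph{courts}. The second batch may contradict the picture suggested by the first. Their key point is that this does no harm: whatever the answers, short paths that use both batches cover all but a few vertices. We use this principle to let an algorithm act on a partition before the partition has been computed. Let $q=n^{\Theta(1/d)}$.

\begin{enumerate}
\item \textit{A slow partition from courts.} We compare all pairs within blocks, choose a court in each block, and repeat on the union of the courts. The number of comparisons that we can afford per surviving element is squared at each step. This splits a set into parts smaller by a factor of $q$, with error $\log_2d+O(1)$. However, it takes about $\log_2d$ rounds, so a direct recursion would take $\Theta(d\log d)$ rounds.

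\item \textit{A fast forecast from the template.} We therefore compare the edges of a template graph, group the elements by their numbers of wins, and recurse on the groups immediately. The slow partition is computed in the background. When it arrives, it may look nothing like the groups. But if an element won a template comparison against someone in an earlier part, then that win, followed by the guarantee of the partition, lets us put it at the front of its own part. A loss to a later part is symmetric. For almost every other element, the number of wins reveals the position of its part. So almost all elements of a part that still need sorting lie in one group, on which we have already been working.
\end{enumerate}

\noindent The errors of different recursion levels do not add up. A polynomially small fraction of the elements is left out. These can afford more comparisons each, so we sort them faster and insert them afterwards.

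\subsection{Comparison with related work}
The closest work is that of Trevisan~\cite{Tre}. His deterministic algorithm simulates a sorting network whose gates sort many elements, with a round robin at every gate. Each layer of the network adds to the error. Our error instead comes from one slow partition and a constant number of further comparisons.

Our slow partition owes two ideas to Ajtai et al.~\cite{AFHN}. One is to spend a single unit of error each time the budget per element is squared. The other is to use a long chain of comparisons on only one side of a pivot. The hierarchy of samples also resembles that of Munro and Paterson~\cite{MP}.

Template graphs for finding kings were introduced by Lachish, Reidl and Trehan~\cite{LRT}, and the combination with courts that we follow is from~\cite{ILM}. That paper analyses its two batches with a sparse regularity lemma and a theorem on pairs of tournaments. We use neither, since we need polynomially small exceptional sets, which are beyond the reach of regularity. Lemmas~\ref{lem:forecast} and~\ref{lem:court} take their place.

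\subsection{Related notions and other models}
Deterministic maximum finding with error $k$ amounts to finding a $k$-king in a tournament~\cite{AFHN}. Gopi et al.~\cite{GKKNWZ} studied it in rounds. Trevisan~\cite{Tre} also gives randomised algorithms for sorting and selection. With a perfect comparator, random-like graphs have long been used to sort in rounds~\cite{BT,Pip}. There one can draw conclusions from long chains of comparisons, whereas for us every link of a chain costs one unit of error.

\subsection{Outline}
Section~\ref{s:prelims} fixes notation. Section~\ref{s:tools} constructs the template graph and states two structural lemmas, from which Section~\ref{s:algorithm} derives both theorems. The two lemmas are proved in Section~\ref{s:proofs}, and Section~\ref{s:conclusion} lists what remains open.

\section{Preliminaries}
\label{s:prelims}
We write $u\to v$, and say that $u$ \emph{beats} $v$, if the comparator declares $u$ the larger. Answers are stored, so no pair is compared twice. We write $u\succeq_e v$ if $\val(u)\ge\val(v)-e$. Thus $u\to v$ implies $u\succeq_1v$, and $u\succeq_e v\succeq_f w$ implies $u\succeq_{e+f}w$. We assume nothing else about the comparator, so it may be adaptive.

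\begin{definition}[Ordered partition]
An \emph{ordered partition} of a set is a sequence of disjoint \emph{parts} $P_1,P_2,\dots$ covering it. It has \emph{error} $e$ if $u\succeq_e v$ whenever $u$ lies in an earlier part than $v$. An \emph{ordering} is an ordered partition into singletons.
\end{definition}

\noindent Throughout, $n$ is sufficiently large, all sets have at most $n$ elements, and $q$ denotes a real number with
\begin{equation}\label{eq:q}
q\ge32(\log_2n)^4.
\end{equation}
We let $L(q)$ be the least integer $L\ge0$ with $q^{2^L}\ge n$. The next two observations are standard.

\begin{observation}\label{obs:wins}
Suppose that $u\succeq_e v$ for every arc $(u,v)$ of a tournament. Then ordering its vertices by non-increasing out-degree has error $2e$. In particular, a round robin gives an ordering with error $2$.
\end{observation}
\begin{proof}
Let $u$ precede $v$. If $(u,v)$ is an arc, we are done. Otherwise $u$ is an out-neighbour of $v$ but not of itself. As the out-degree of $u$ is at least that of $v$, some out-neighbour $w$ of $u$ is not an out-neighbour of $v$. Then $u\succeq_e w\succeq_e v$.
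\end{proof}

\begin{observation}\label{obs:search}
Let $y_1,\dots,y_s$ be a sequence of elements, let $x$ be another element, and let $b\ge2$. In $\lceil\log_b(s+1)\rceil$ rounds of at most $b$ comparisons, we can find $i\in\{0,\dots,s\}$ with $y_i\to x\to y_{i+1}$. Here $y_0\to x$ and $x\to y_{s+1}$ hold by convention.
\end{observation}
\begin{proof}
Maintain $i<j$ with $y_i\to x\to y_j$. Cut $[i,j]$ into at most $\lceil b\rceil$ nearly equal intervals and compare $x$ with the cut points. The first endpoint beats $x$ and the last loses to it, so one of the intervals inherits the invariant.
\end{proof}

\section{Structural Tools}
\label{s:tools}

\subsection{Building the template graph}
Our template must be a good sampler inside every large subset of its vertices. For a graph $H$, let $\deg(u,Z)$ be the number of neighbours of $u$ in $Z$.

\begin{definition}\label{def:template}
Let $s\ge q^{11}$ and $p=q^{11}/s$. A graph $H$ on $m$ vertices is an \emph{$s$-template} if it has at most $pm^2$ edges and the following holds. For all $Z\subseteq C\subseteq V(H)$ with $|C|\ge s$, at most $|C|/q^4$ vertices $u\in C$ satisfy
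\[
\bigl|\deg(u,Z)-p|Z|\bigr|>p|C|/q^3.
\]
\end{definition}

\begin{lemma}\label{lem:template}
An $s$-template on $m$ vertices exists whenever $q^{11}\le s\le m\le n$.
\end{lemma}
\begin{proof}
Take $H\sim G(m,p)$. By Markov's inequality, it has more than $pm^2$ edges with probability below $1/2$.

If the second condition fails for $C$ and $Z$, then the vertices of some $B\subseteq C$ with $|B|\ge|C|/(2q^4)$ all deviate in the same direction. Fix $C$, $Z$ and $B$, and let $Y=\sum_{u\in B}\deg(u,Z)$. This is a sum of independent variables with values in $[0,2]$. Its mean is at most $p|B||C|$ and is within $p|B|$ of $p|B||Z|$. A failure therefore puts $Y$ at distance at least $p|B||C|/(2q^3)$ from its mean. By a Chernoff bound and $p|C|\ge q^{11}$, this has probability at most
\[
2\exp\bigl(-p|B||C|/(24q^6)\bigr)\le2\exp(-q|C|/48).
\]
There are at most $(4n)^c$ triples with $|C|=c$. By~\eqref{eq:q}, the union bound over all $c$ and all triples is $o(1)$.
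\end{proof}

\subsection{Courts give a slow partition}
The first structural lemma produces small parts with small error, at the price of several rounds.

\begin{lemma}[Slow partition]\label{lem:slow}
Let $|C|>q^{11}$. In at most $L(q)-1$ rounds, each with at most $5q^8|C|$ comparisons, we can find an ordered partition of $C$ with error $L(q)+1$ whose parts have size at most $|C|/q^3$.
\end{lemma}

\subsection{The template forecasts every partition}
The second lemma links the template's answers to an arbitrary partition.

\begin{definition}[Risers and fallers]\label{def:loyal}
Suppose that the edges of $H[C]$ have been compared, and fix an ordered partition of $C$. An element is a \emph{riser} if it beats one of its neighbours in an earlier part. It is a \emph{faller} if it is not a riser and loses to one of its neighbours in a later part. Otherwise it is \emph{loyal}.
\end{definition}

\begin{lemma}[Forecast]\label{lem:forecast}
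Let $H$ be an $s$-template and let $C\subseteq V(H)$ with $|C|\ge s$. From the answers on $H[C]$ alone, we can compute disjoint \emph{groups} in $C$, each of size at most $|C|/q$, with the following property. Given any ordered partition of $C$ into parts of size at most $|C|/q^3$, we can compute a set $X_C$ of at most $22|C|/q$ elements such that, for every part $P$, the loyal elements of $P\setminus X_C$ all lie in one group.
\end{lemma}

\noindent Note that the groups are fixed before the partition is known, and need not cover $C$. Both lemmas are proved in Section~\ref{s:proofs}.

\section{Algorithm}
\label{s:algorithm}
Both theorems follow from one procedure. It takes a set $V$ of $m$ elements, a real number $D\ge2$ and an integer $t\ge1$. It maintains disjoint \emph{waiting clusters}, initially just $V$, which have size at most $m/D^{j-1}$ at the start of round $j$. In round $j=1,\dots,t$, put $s=m/D^j$. Waiting clusters of size at most $s$ continue to wait. Each larger waiting cluster $R$ is treated as follows.

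\begin{enumerate}
\item If $s<q^{11}$, compare all pairs in $R$. This cluster is finished.
\item Otherwise, compare the edges of an $s$-template on $R$. Then \emph{split} $R$, that is, replace it by its groups from Lemma~\ref{lem:forecast}, which become new clusters. Keep splitting any resulting cluster of size greater than $s$, using the same template and no new comparisons. The clusters that remain have size at most $s$, and they wait.
\item For every cluster $C$ that was split, run Lemma~\ref{lem:slow} on $C$ from round $j+1$ onwards, alongside everything else.
\end{enumerate}

\noindent When all slow partitions are complete, each split cluster $C$ has a set $X_C$ from Lemma~\ref{lem:forecast}. Let $X$ be the union of these sets. We call its elements \emph{exceptions}.

\subsection{Proof of correctness and complexity of the procedure}

\begin{lemma}[Partitioning almost everyone]\label{lem:almost}
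The procedure takes at most $t+L(q)$ rounds and $mDq^{12}$ comparisons. It yields a set $X$ with $|X|\le m/\sqrt q$, and an ordered partition of $V\setminus X$ with error $L(q)+2$ whose parts have size at most $\max\{1,m/D^t\}$.
\end{lemma}
\begin{proof}
Write $L=L(q)$. The last slow partitions start in round $t+1$, which gives the bound on rounds.

Each split shrinks clusters by a factor of at least $q$, so an element lies in at most $\log_qn$ split clusters. Hence $|X|\le22m(\log_qn)/q\le m/\sqrt q$ by~\eqref{eq:q}. A cluster $R$ treated in round $j$ has $|R|\le Ds$, so its round robin or template costs at most $Dq^{11}|R|$. Each element lies in at most $\log_qn+1$ such clusters. The slow partitions cost at most $5q^8Lm\log_qn$ altogether. By~\eqref{eq:q}, the total is at most $mDq^{12}$.

We now construct the required partition of $C\setminus X$ for every cluster $C$, working up from the clusters that were not split. A finished cluster is ordered with error $2$ by Observation~\ref{obs:wins}. A cluster still waiting after round $t$ has size at most $m/D^t$ and forms a single part.

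For a split cluster $C$, take its slow partition, and replace each part $P$ by the following sequence, omitting elements of $X$:
\begin{itemize}
\item the risers of $P$, as singletons in any order;
\item the loyal elements of $P$, which lie in one group $C'$ by Lemma~\ref{lem:forecast}, partitioned as they are in the partition already constructed for $C'\setminus X$;
\item the fallers of $P$, as singletons in any order.
\end{itemize}
Pairs from different parts of the slow partition have error at most $L+1$. A riser $u\in P$ beats some $y$ in an earlier part, so
\[
u\succeq_1y\succeq_{L+1}v\qquad\text{for every }v\in P.
\]
Symmetrically, $v\succeq_{L+2}u$ for every faller $u\in P$ and every $v\in P$. Pairs of loyal elements of $P$ in different new parts have error at most $L+2$ by induction. The bound on the part sizes is inherited from $C'$.
\end{proof}

\subsection{Sorting the exceptions: proof of Theorem~\ref{thm:main}}

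\begin{proposition}\label{prop:sort}
If $q\le n$ satisfies~\eqref{eq:q}, then $n$ elements can be sorted deterministically with error $L(q)+4$, in $O(\log_qn)$ rounds and with $O(nq^{14})$ comparisons. The implied constants are absolute.
\end{proposition}
\begin{proof}
Let $X_0$ be the whole set and let $q_i=q^{(27/26)^i}$. In stage $i=0,1,\dots$, apply Lemma~\ref{lem:almost} to $X_i$, with $q_i$ in the roles of both $q$ and $D$, and with $t=\lceil\log_{q_i}n\rceil$. This gives a set $X_{i+1}$ and an ordering of $Y_i=X_i\setminus X_{i+1}$ with error $e=L(q)+2$.

Since $|X_{i+1}|\le|X_i|/\sqrt{q_i}$ and $q_{i+1}^{13}=q_i^{13}\sqrt{q_i}$, every stage costs at most $|X_i|q_i^{13}\le nq^{13}$ comparisons. There are no exceptions once $q_i>n^2$, so there are $O(1+\log\log_qn)$ stages. Stage $i$ takes at most $2\log_{q_i}n+2$ rounds. Summing the geometric series gives $O(\log_qn)$ rounds.

Next, for all $i$ in parallel, every $x\in X_{i+1}$ finds a gap in the ordering of $Y_i$ by Observation~\ref{obs:search} with $b=q$. This takes $O(\log_qn)$ rounds and $O(nq\log n)$ comparisons.

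We order the sets $X_i$ by downward induction. Start with the ordering $y_1,y_2,\dots$ of $Y_i$, and put each element of $X_{i+1}$ in its gap. Elements sharing a gap follow the ordering of $X_{i+1}$, which has error $e+2$ by induction. A pair with one element in $Y_i$ and one in $X_{i+1}$ has error at most $e+1$. If $x$ and $x'$ lie in gaps $a<a'$, then
\[
x\succeq_1y_{a+1}\succeq_e y_{a'}\succeq_1x'.
\]
So the ordering of $X_i$ also has error $e+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is~\eqref{eq:lower}. Let Proposition~\ref{prop:sort} use at most $c\log_qn$ rounds, and put $r=\min\{d/c,\,2^{k-4}\}$. If $r<1$, a round robin gives $\gamma(d,k)\le1\le14/r$. Otherwise take $q=n^{1/r}$, which satisfies~\eqref{eq:q} for large $n$. The algorithm then uses at most $d$ rounds and has error $\lceil\log_2r\rceil+4\le k$. Again $\gamma(d,k)\le14/r=O(1/d+2^{-k})$.
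\end{proof}

\subsection{An extension to the sharp constant}
To prove Theorem~\ref{thm:sharp}, we take $D$ much larger than $q$, and we process the exceptions while the main computation is still running.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Fix $\delta\in(0,1)$ and a positive integer $a$. Put $K=\lceil\delta^{-2}\rceil$ and $\beta=\delta/40$. For $g\ge0$, let
\[
D_g=n^{(1+\beta)^g/a},\qquad q_g=D_g^{\delta},\qquad t_g=\Bigl\lceil\frac{a}{K(1+\beta)^g}\Bigr\rceil,\qquad\tau_g=t_g+L,
\]
where $L=L(q_0)=\lceil\log_2(a/\delta)\rceil$. Let $G=O_\delta(1+\log a)$ be the least index with $q_G>n^2$. Then
\[
\Lambda:=\sum_{g\le G}\tau_g\le41\delta a+O_\delta(1+\log^2a).
\]

\paragraph{Nodes.} We build a tree of sets, called nodes. Each has a \emph{level} $j\le K$, a \emph{generation} $g$, and size at most $n^{1-j/K}$. The root is the whole set, with $j=g=0$.

A node $C$ with $j<K$ is processed as soon as it is known, by Lemma~\ref{lem:almost} with parameters $q_g,D_g,t_g$. This takes at most $\tau_g$ rounds. As $D_g^{t_g}\ge n^{1/K}$, the parts have size at most $n^{1-(j+1)/K}$. Merge consecutive parts while this size bound permits, which leaves at most $2n^{1/K}+1$ parts and keeps the error at most $L+2$. The parts become children of $C$ with level $j+1$ and generation $g$. The set $X$ of exceptions, if non-empty, becomes a child with level $j$ and generation $g+1$.

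No generation exceeds $G$. A path from the root leaves each generation at most once, so all nodes of level $j<K$ have been processed by round $j\tau_0+\Lambda$.

Let $N_g$ be the number of elements that ever belong to a node of generation $g$. Nodes with the same level and generation are disjoint, so for large $n$,
\[
N_{g+1}\le KN_g/\sqrt{q_g}\le N_gD_g^{-\delta/3}.
\]
Since $\beta(1+12\delta)\le\delta/3$, the quantity $N_gD_g^{1+12\delta}$ does not increase with $g$. Processing all nodes therefore takes at most $K(G+1)nD_0^{1+12\delta}$ comparisons.

\paragraph{Guests.} Nodes also have \emph{guests}, which are elements outside them. The root has none. Consider a node $C$ of level $j<K$, with exceptions $X$ and parts $P_1,P_2,\dots$, and choose $y_i\in P_i$. Every guest of $C$ becomes a guest of $X$. In addition, every $x$ that is a guest of $C$ or a member of $X$ finds $i$ with $y_i\to x\to y_{i+1}$, by Observation~\ref{obs:search} with $b=D_0$. It then becomes a guest of $P_i$ and $P_{i+1}$, where these exist. Note that
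\begin{equation}\label{eq:guest}
u\succeq_{L+3}x\ \text{ for $u$ in a part before }P_i,\qquad x\succeq_{L+3}v\ \text{ for $v$ in a part after }P_{i+1}.
\end{equation}
Each search takes at most $t_0+1\le\tau_0$ rounds. We run all searches at level $j$ in the $\tau_0$ rounds following round $j\tau_0+\Lambda$. By then, the nodes of level $j$ have been processed and their guests are known. One final round compares each node of level $K$, which has at most one member, with its guests. The number of rounds is at most
\[
K\tau_0+\Lambda+1\le(1+41\delta)a+O_\delta(1+\log^2a).
\]
If an element makes at most $M$ searches at one level, it makes at most $(2M+1)(G+1)$ searches or final comparisons at the next. So guests cost $O_{a,\delta}(nD_0)$ comparisons.

\paragraph{Correctness.} Call a pair \emph{settled} if we know that one specified member is $\succeq_{L+3}$ the other. We claim that, for every node $C$, each pair consisting of two members, or of a guest and a member, is settled. This is clear at level $K$, and we proceed up the tree.

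Two members of the same child are handled by induction, and members of different parts by the partition. A guest of $C$ and a member of $X$ are handled by induction, as the former is a guest of $X$. In the remaining case, one element made a search at $C$ and the other lies in a part. Then either~\eqref{eq:guest} applies, or the first element is a guest of that part. This proves the claim.

All pairs are settled at the root, so Observation~\ref{obs:wins} gives an ordering with error $2L+6$. Finally, for $d$ large in terms of $\delta$, take $a=\lfloor d/(1+42\delta)\rfloor$. We use at most $d$ rounds, have error $2\log_2d+O_\delta(1)$, and obtain
\[
\gamma(d,k)\le(1+12\delta)/a\le(1+O(\delta))/d.
\]
Taking $\delta$ small in terms of $\eta$ proves the upper bound. The lower bound is~\eqref{eq:lower}.
\end{proof}

\section{Proofs of the Structural Tools}
\label{s:proofs}

\subsection{Proof of Lemma~\ref{lem:slow}: the slow partition}
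We first choose a court in a single block. Suppose that each member of a set $A\subseteq W$ is labelled \emph{high}, \emph{low} or \emph{open}. The \emph{induced} label of $u\in W$ is high if $u$ equals or beats a high member of $A$. Failing that, it is low if $u$ equals or loses to a low member of $A$. Otherwise it is open.

\begin{lemma}[Courts]\label{lem:court}
Let $g\ge8$, and suppose that all pairs in $W$ have been compared. We can find a \emph{court} $A\subseteq W$ with $|A|\le8|W|/g$ such that every labelling of $A$ with $z$ open labels induces at most $2g(z+1)$ open labels on $W$.
\end{lemma}
\begin{proof}
In any tournament and for any integer $w\ge1$, at most $2w-1$ vertices have fewer than $w$ wins, since $x$ such vertices satisfy $\binom x2\le x(w-1)$. The same holds for losses. Hence a tournament on $s>8$ vertices has a vertex with at least $\lfloor s/4\rfloor\ge s/8$ wins and at least as many losses.

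Build a binary tree with root $W$. A set of size greater than $g$ receives such a vertex as its pivot, and its two children are the elements that beat the pivot and those that lose to it. Let $A$ be the set of pivots. If $A$ is non-empty, every leaf has size greater than $g/8$, so $|A|\le8|W|/g$.

Given a labelling, descend from the root. Enter only the losers' child at a high pivot, only the winners' child at a low pivot, and both children at an open pivot. At most $z+1$ leaves are reached. Every element whose induced label is open is an open pivot or lies in one of these leaves. There are at most $z+(z+1)g\le2g(z+1)$ such elements.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slow}]
Let $m=|C|$ and $h=q^4$, and let $\ell$ be the least integer with $h^{2^\ell}\ge m$. Then $1\le\ell\le L(q)-2$. For $0\le i\le\ell$, put $t_i=\min\{h^{2^i-1},m/h\}$. Thus $t_0=1$, $t_\ell=m/h$, and $t_i<t_{i+1}\le ht_i^2$ for $i<\ell$.

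\paragraph{The hierarchy of courts.} We construct $C=S_0\supseteq S_1\supseteq\dots\supseteq S_\ell$ with $|S_i|\le m/t_i$. Given $S_i$, put $g_i=8t_{i+1}/t_i$ and $b_i=\lceil hg_i\rceil\le9h^2t_i$. Divide $S_i$ into $\lceil|S_i|/b_i\rceil$ blocks of size at most $b_i$, and compare all pairs within each block. This takes one round and at most $5mh^2$ comparisons. Let $S_{i+1}$ be the union of the courts given by Lemma~\ref{lem:court} with $g=g_i$. Then $|S_{i+1}|\le8|S_i|/g_i\le m/t_{i+1}$.

In round $\ell+1$, compare every element of $C$ with every element of $S_\ell$. As $|S_\ell|\le h$, this takes at most $mh$ comparisons.

\paragraph{Buckets.} Let $p_1,\dots,p_B$ be an ordering of $S_\ell$ with error $2$, from Observation~\ref{obs:wins}. Put $u\in C$ in bucket $j$, where $j$ is the largest index such that $p_j=u$ or $p_j\to u$, and $j=0$ if there is none. Then $p_j\succeq_1u\succeq_1p_{j+1}$, whenever these pivots exist. If $u$ and $v$ lie in buckets $j<j'$, then
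\[
u\succeq_1p_{j+1}\succeq_2p_{j'}\succeq_1v.
\]

\paragraph{Dividing a bucket.} Fix $j$. Label $p_1,\dots,p_j$ high and the rest of $S_\ell$ low. For $i=\ell-1,\dots,0$, give each block of $S_i$ the labels induced by its court. Each step adds at most one comparison to a chain. So, in the resulting labelling of $S_0$, every high $u$ satisfies $u\succeq_{\ell+2}p_j$, and every low $u$ satisfies $p_{j+1}\succeq_{\ell+2}u$.

A high element of bucket $j$ is therefore $\succeq_{\ell+3}$ every element of that bucket, and every element of the bucket is $\succeq_{\ell+3}$ a low one. Replace the bucket by its high elements as singletons, then its open elements as one part, then its low elements as singletons. Doing this for every $j$ gives an ordered partition with error $\max\{4,\ell+3\}\le L(q)+1$.

\paragraph{Counting open elements.} Again fix $j$. Let $z_i$ be the number of open labels in $S_i$, and put $\zeta_i=z_it_i/m$, so that $\zeta_\ell=0$. The set $S_i$ has at most $m/(t_ihg_i)+1$ blocks. Summing Lemma~\ref{lem:court} over them gives
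\[
z_i\le2g_i\Bigl(z_{i+1}+\frac{m}{t_ihg_i}+1\Bigr).
\]
Multiplying by $t_i/m$, and using $g_it_i=8t_{i+1}$ and $t_{i+1}\le m/h$, we obtain $\zeta_i\le16\zeta_{i+1}+18/h$. Hence, by~\eqref{eq:q},
\[
\frac{z_0}{m}=\zeta_0\le\frac{2\cdot16^\ell}{h}\le\frac{32(\log_hm)^4}{h}\le\frac1{q^3}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:forecast}: the forecast}
Informally, the template samples the later parts accurately at almost every element. A loyal element beats exactly its neighbours in those parts, give or take its own part. Its number of wins therefore locates it. Many elements may have similar numbers of wins, and such a crowd is too large to be a group. But a crowd can hide only a few loyal elements, so we can afford to discard it.

\begin{proof}[Proof of Lemma~\ref{lem:forecast}]
Let $m=|C|$, $\varepsilon=q^{-3}$ and $p=q^{11}/s$. Note that $\varepsilon m\ge1$. The \emph{score} $\sigma(u)$ of $u\in C$ is its number of wins in $H[C]$, divided by $pm$. Divide $[0,\infty)$ into half-open intervals of length $q^{-2}$. An interval is \emph{crowded} if it contains the scores of more than $m/q$ elements. For each other interval, the elements whose scores it contains form a group.

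Now take an ordered partition of $C$ with parts of size at most $\varepsilon m$, and refine it to any ordering. Let $\rho(u)$ be the number of elements after $u$, divided by $m$. Two elements of the same part have $\rho$-values differing by less than $\varepsilon$. For $i\ge0$, let $Z_i=\{v\in C:\rho(v)<i\varepsilon\}$. Then $\min\{1,i\varepsilon\}\le|Z_i|/m\le(i+1)\varepsilon$. We let $X_C$ consist of the elements $u$ for which one of three things happens.

\begin{enumerate}
\item Some $i$ has $\bigl|\deg(u,Z_i)-p|Z_i|\bigr|>\varepsilon pm$. There are at most $2q^3$ distinct non-empty sets $Z_i$, so Definition~\ref{def:template} allows at most $2m/q$ such elements.
\item The number $\rho(u)$ is within $4\varepsilon$ of a multiple of $q^{-2}$. There are at most $2q^2$ relevant multiples, each accounting for at most $9\varepsilon m$ elements. This gives at most $18m/q$ elements.
\item The number $\rho(u)$ lies in a crowded interval. There are fewer than $q$ crowded intervals, each containing at most $2m/q^2$ values of $\rho$. This gives at most $2m/q$ elements.
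\end{enumerate}

\noindent Thus $|X_C|\le22m/q$. Let $u\notin X_C$ be loyal, and put $i=\lfloor\rho(u)/\varepsilon\rfloor$. If $i\ge1$, every element of $Z_{i-1}$ lies in a later part than $u$, so $u$ beats all its neighbours in $Z_{i-1}$. Hence
\[
\sigma(u)\ge(i-1)\varepsilon-\varepsilon\ge\rho(u)-3\varepsilon,
\]
and this is trivially true when $i=0$. Every element outside $Z_{i+2}$ lies in an earlier part, so $u$ beats none of its neighbours there. Hence
\[
\sigma(u)\le(i+3)\varepsilon+\varepsilon\le\rho(u)+4\varepsilon.
\]
Since the second case does not occur, $\sigma(u)$ lies in the same interval as $\rho(u)$, and so does $\rho(v)$ for every $v$ in the part of $u$. Since the third case does not occur, that interval is not crowded. Its group therefore contains every loyal element of this part outside $X_C$.
\end{proof}

\section{Concluding Remarks}
\label{s:conclusion}
We have determined the trade-off between rounds, error and comparisons for deterministic sorting, up to a constant factor in $\gamma(d,k)$ for all $d$ and $k$. For large $d$ and $k\ge2\log_2d+c_\eta$, the factor is $1+\eta$. Proposition~\ref{prop:sort} also covers an unbounded number of rounds. For example, $n\operatorname{polylog}n$ comparisons in $O(\log n/\log\log n)$ rounds give error $\log_2\log_2n+O(1)$.

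We have not determined $\gamma(d,k)$ exactly, and our bounds say nothing new for small $d$. In particular, we do not know whether $\gamma(2,k)=1/2$ for some fixed $k$. Trevisan's question also concerns selection, whose optimal trade-off we leave open.

\subsection*{A potential route towards a sharper bound}
The factor $2$ in Theorem~\ref{thm:sharp} is lost only in the last step, where settled pairs are turned into an ordering. Theorem~\ref{thm:main} avoids this loss by inserting the exceptions into a finished ordering. A way to carry out that insertion while the ordering is still being built could give the exponent $1+(1+\eta)/d$ with error $\log_2d+O_\eta(1)$.

\paragraph{AI methodology.} The results and the text of this paper were produced by an AI system. The proofs have not been checked by a human referee or a proof assistant.

\end{document}
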